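\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Periodic points of commuting birational maps]
{Periodic points of commuting birational maps and of polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{notation}{Notation and Conventions}
\newtheorem{step}{Step}

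\begin{document}

\begin{abstract}
Given a finitely generated group of birational transformations of a variety
over $\overline{\F}_p$, Xie asked for a point at which all elements of some
finite index subgroup are defined, and he recorded the case of $\Z^2$ as open.
We show that such points are Zariski dense, in every dimension, for $\Z^2$,
for all virtually polycyclic groups, and more generally for all groups built
by extensions from cyclic groups and Kazhdan groups.
Over every other algebraically closed field, we deduce that these groups have
points whose entire orbit is well defined.
In characteristic zero, a virtually polycyclic group has such a point with
trivial stabilizer.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec_intro}
Let $X$ be a variety over an algebraically closed field $k$ and
$G \subset \Bir(X)$ a finitely generated group.
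The indeterminacy loci of the elements of $G$ form a countable family of proper
closed subsets. When $k$ is countable, these might cover $X(k)$, so even the
existence of one well-defined orbit is a problem.
For a single map, the basic tool is the following consequence of Hrushovski's
twisted Lang--Weil estimate.

\begin{thm}[\cite{Hru04}, \cite{Var18}]\label{thm_cyclic}
The periodic points of a dominant rational self-map of a variety over
$\overline{\F}_p$ are Zariski dense.
\end{thm}

For groups, the natural counterpart of a periodic point is as follows.

\begin{defn}
A birational transformation of $X$ is \emph{biregular at $x$} if it maps an open
neighborhood of $x$ isomorphically onto an open subset of $X$.
A point $x \in X(k)$ is \emph{virtually fixed} by $G$ if all elements of some
finite index subgroup of $G$ are biregular at $x$ and fix $x$.
\end{defn}

A virtually fixed point gives an affirmative answer to the following question
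of Xie. Its motivation is the $p$-adic method for studying subgroups of
$\Bir(X)$, which takes such a point as its input.

\begin{ques}[{\cite[\S 1.6]{Xie25}}]\label{ques_xie}
Let $X$ be a variety over $\overline{\F}_p$ and $G \subset \Bir(X)$ a finitely
generated group. Are there a point $x \in X(\overline{\F}_p)$ and a finite index
subgroup $H \subset G$ such that every element of $H$ is defined at $x$?
\end{ques}

\begin{rem}
If $G$ consists of automorphisms, it permutes the finite set $X(\F_q)$ for
suitable large $q$, and there is nothing to prove.
For commuting birational maps $f$ and $g$, the map $g$ preserves the periodic
points of $f$ only where it is defined, and a given one may be driven into the
indeterminacy locus. So Theorem \ref{thm_cyclic} cannot simply be applied to one
generator after another.
\end{rem}

Theorem \ref{thm_cyclic} answers Question \ref{ques_xie} for $G \cong \Z$.
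Cantat and Xie \cite{CX18} answered it for groups with Kazhdan's property (T).
For groups with the weaker property FW, it follows from the regularization
theorems of Cornulier \cite{Cor20} and Lonjou--Urech \cite{LU21}, which extend
work of Cantat--Cornulier \cite{CC19}.
These results exclude every group that maps onto $\Z$, apart from $\Z$ itself,
and the case $G \cong \Z^2$ is singled out as open in \cite[\S 1.6]{Xie25}.
Our first result settles it.

\begin{thm}\label{thm_poly}
Let $X$ be a variety over $\overline{\F}_p$ and $G \subset \Bir(X)$ a virtually
polycyclic group, for example a finitely generated abelian or nilpotent group.
Then the virtually fixed points of $G$ are Zariski dense in $X$.
\end{thm}

In particular, for commuting $f_1,\ldots,f_r \in \Bir(X)$ there are densely many
$x$ such that, for some $N \geq 1$, all of $f_1^N,\ldots,f_r^N$ are biregular at
$x$ and fix $x$.
The proof applies to a class of groups that also contains the earlier cases.

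\begin{defn}\label{defn_L}
Let $G$ be a group and $O$ a transitive $G$-set.
\begin{itemize}
\item[(1)] A subset $A \subset O$ is \emph{commensurated} if the symmetric
difference $A \triangle gA$ is finite for every $g \in G$.
\item[(2)] We call $O$ a \emph{line} if it is infinite and, for some
(equivalently, every) $y \in O$, there are a finite index subgroup
$G_0 \subset G$ and a surjective homomorphism $\chi: G_0 \to \Z$ such that
$(\Ker \chi) y$ is finite.
\item[(3)] We say that $G$ has \emph{property} (L) if it is finitely generated
and every transitive $G$-set with a commensurated subset that is neither finite
nor cofinite is a line.
\end{itemize}
\end{defn}

Clearly $\Z$ and finite groups have property (L).
For a group with property FW, in particular for a Kazhdan group, a commensurated
subset of a transitive set is always finite or cofinite. So finitely generated
FW groups have property (L).
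We check in Proposition \ref{prop_ext} that (L) is stable under extensions.
Hence virtually polycyclic groups have property (L), and Theorem \ref{thm_poly}
is a special case of the following.

\begin{thm}\label{thm_main}
Let $X$ be a variety over $\overline{\F}_p$ and $G \subset \Bir(X)$ a group with
property {\rm (L)}. Then the virtually fixed points of $G$ are Zariski dense in $X$.
\end{thm}

We then turn to other ground fields, the main example being $\overline{\Q}$.
Here no passage to a subgroup is needed.

\begin{thm}\label{thm_orbit}
Let $k$ be an algebraically closed field which is not algebraic over a finite
field, $X$ a variety over $k$, and $G \subset \Bir(X)$ a group with property
{\rm (L)}. For every non-empty open subset $U \subset X$ there is $x \in X(k)$
such that every $g \in G$ is biregular at $x$ and $g(x) \in U$.
\end{thm}

Amerik \cite{Ame11} proved that a dominant rational self-map of infinite order
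over $\overline{\Q}$ has an algebraic point with well-defined infinite orbit.
We extend the birational case of her theorem from one map to a polycyclic group.

\begin{thm}\label{thm_free}
In Theorem \ref{thm_orbit}, assume that $k$ has characteristic zero and that $G$
is virtually polycyclic. Then $x$ can be chosen with trivial stabilizer in $G$.
\end{thm}

\begin{ex}
Theorem \ref{thm_free} fails for finitely generated solvable groups.
The automorphisms $(t,z) \mapsto (t,tz)$ and $(t,z) \mapsto (t,z+1)$ of
$\mathbb G_m \times \A^1$ over $\overline{\Q}$ generate a metabelian group.
It contains $(t,z) \mapsto (t,z+P(t))$ for every $P \in \Z[t]$, so every
algebraic point has a non-trivial stabilizer.
\end{ex}

Our proof starts from the method of \cite{Cor20} and \cite{LU21}, in which the
indeterminacies are removed one dimension at a time by means of commensurated sets.
Without property FW the process is obstructed by certain orbits of subvarieties.
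The new point is to discard these orbits and to continue on their complement,
which need not be open. Only finitely many orbits get discarded.
Those which may be Zariski dense are lines, and one sufficiently general element
$f \in G$ has finitely many orbits on all of these lines.
Hrushovski's theorem for this single $f$ then gives a point which avoids everything
that was discarded.

Section \ref{sec_prelim} fixes notation and gathers the tools.
Section \ref{sec_finite} contains the proof of Theorem \ref{thm_main}.
Theorems \ref{thm_orbit} and \ref{thm_free} are deduced in Sections
\ref{sec_other} and \ref{sec_poly}.
The appendix treats extensions of groups with property (L).

\section{Preliminaries}\label{sec_prelim}

\begin{notation}
\leavevmode
\begin{itemize}
\item Varieties are separated, geometrically integral and of finite type over
a field. Other schemes are not assumed to be separated or quasi-compact.

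\item For a birational transformation $g$ of an integral separated scheme,
$\Reg(g)$ is the open set of points at which $g$ is biregular.
For varieties, its formation commutes with extension of the ground field.

\item Let $Y$ be locally of finite type over a field. A \emph{point} of $Y$ is a
scheme-theoretic point, and $\dim y$ is the transcendence degree of its residue
field. If $y \in \overline{\{z\}}$ and $y \neq z$, then $\dim y<\dim z$.

\item A \emph{local field} $L$ is a finite extension of $\Q_p$ or $\F_p((t))$.
We write $L^\circ$ for its ring of integers, $\pi$ for a uniformizer, $\kappa$ for
the residue field, and $C$ for the completion of an algebraic closure.
The ring $L^\circ\langle z \rangle$ consists of the power series in
$z=(z_1,\ldots,z_d)$ over $L^\circ$ whose coefficients tend to $0$.
A bar over an element denotes its reduction.
\end{itemize}
\end{notation}

We use Hrushovski's theorem in the following form.

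\begin{thm}[{\cite[Corollary 1.2]{Hru04}}, {\cite[Theorem 0.1]{Var18}}]\label{thm_hru}
Let $U$ be a variety over $\F_q$, $U_0 \subset U$ a non-empty open subset, and
$f: U_0 \to U$ a dominant $\F_q$-morphism.
For every large $n$ there is $a \in U_0(\overline{\F}_q)$ with $f(a)=\Fr_q^n(a)$.
In particular, the closed point $x \in U_0$ under $a$ satisfies $f(x)=x$.
\end{thm}

The next result is needed only in Section \ref{sec_poly}.

\begin{thm}[cf.~{\cite[Chapter 8]{Seg83}}]\label{thm_seg}
A virtually polycyclic group has finitely many conjugacy classes of finite subgroups.
\end{thm}

A birational action becomes regular if we give up separatedness and
quasi-compactness. This is the globalization used in \cite{Cor20}.

\begin{lem}\label{lem_glob}
Let $\cX$ be an integral separated scheme of finite type over a Noetherian ring $R$,
and let a group $G$ act on $\cX$ by birational transformations over $R$.
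Then $\cX$ is a dense open subscheme of an $R$-scheme $\widehat\cX$ on which the
action is by automorphisms, such that
$$\widehat\cX=\bigcup_{g \in G} g\cX \quad\text{and}\quad
\cX \cap g^{-1}\cX=\Reg(g) \ \ (g \in G).$$
\end{lem}

\begin{proof}
Each $g$ maps $\Reg(g)$ isomorphically onto $\Reg(g^{-1})$.
For $x \in \Reg(h)$, we have $x \in \Reg(gh)$ if and only if $h(x) \in \Reg(g)$.
Hence the copies $\{g\} \times \cX$ can be glued by identifying $(g,x)$ with
$(h,h^{-1}g(x))$ whenever $x \in \Reg(h^{-1}g)$.
Let $G$ act by left multiplication on the first factor, and identify $\cX$ with
$\{1\} \times \cX$.
\end{proof}

The following lemma replaces the whole group by one of its elements.

\begin{lem}\label{lem_one}
Let $G$ be a group and let $O_1,\ldots,O_r$ be transitive $G$-sets which are lines.
Then there is $f \in G$ such that $\langle f \rangle$ has finitely many orbits on
each $O_i$.
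\end{lem}

\begin{proof}
Take $y_i \in O_i$ and $\chi_i: G_i \to \Z$ as in Definition \ref{defn_L} (2),
and put $M_i=\Ker\chi_i$.
Let $N$ be a normal subgroup of finite index in $G$ contained in every $G_i$,
and $T$ a set of representatives for $G/N$.
The finitely many homomorphisms
$$\chi_{i,t}: N \to \Z, \quad n \mapsto \chi_i(t^{-1}nt) \qquad (1 \leq i \leq r,\ t \in T)$$
are non-zero. A subgroup of $\Z^m$ lying in no coordinate hyperplane does not lie
in their union. So there is $f \in N$ with $\chi_{i,t}(f) \neq 0$ for all $i,t$.

Fix $i,t$ and put $f'=t^{-1}ft$. Since $\chi_i(f') \neq 0$, we have
$G_i=\langle f' \rangle B M_i$ for a finite set $B \subset G_i$. Thus
$$tG_iy_i=\langle f \rangle\, tBM_iy_i,$$
and $tBM_iy_i$ is finite. The sets $tG_iy_i$ with $t \in T$ cover $O_i$.
\end{proof}

\section{Finite fields}\label{sec_finite}
We prove a statement about schemes which is more flexible than
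Theorem \ref{thm_main}. The extra generality is needed in Section \ref{sec_other}.

\begin{thm}\label{thm_key}
Let $Y$ be a geometrically integral scheme, locally of finite type over $\F_q$.
Let a group $G$ with property {\rm (L)} act on $Y$ by $\F_q$-automorphisms.
Then every non-empty open subset $U \subset Y$ contains a closed point with
finite $G$-orbit.
\end{thm}

\begin{proof}
We may assume that $U$ is affine. Replacing $Y$ by $\bigcup_g gU$, we may also
assume that every $G$-orbit of points of $Y$ meets $U$.
Let $d=\dim U$, and let $S$ be a finite symmetric generating set of $G$.

Call a $G$-orbit $O$ of non-generic points \emph{negligible} if $O \cap U$ is finite
or $O$ is a line. For a finite set $\cN$ of negligible orbits, put
$$\Omega_{\cN}=Y \setminus \bigcup_{O \in \cN}\ \bigcup_{y \in O} \overline{\{y\}}.$$
This set is $G$-invariant and stable under generization.

\begin{claim}\label{claim_qc}
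For each $0 \leq m \leq d$ there are a finite set $\cN$ of negligible orbits and a
quasi-compact open subset $V \supset U$ of $Y$ such that every point of
$\Omega_{\cN}$ of dimension at least $m$ lies in $V$.
\end{claim}

We use descending induction on $m$. The generic point is the only point of
dimension $d$, so for $m=d$ we take $\cN=\varnothing$ and $V=U$.
Let $m<d$ and suppose that $\cN$ and $V$ work for $m+1$. The set
$$Z=\bigcup_{s \in S}\ (V \setminus s^{-1}V)$$
is closed in the Noetherian space $V$.
Let $F$ be the set of points of $Z \cap \Omega_{\cN}$ of dimension $m$.

We show that $F$ is finite. Take $y \in F$, and let $z$ be the generic point of an
irreducible component of $Z$ containing $y$. Then $z \in \Omega_{\cN}$.
If $z \neq y$, then for every $s \in S$ the point $sz \in \Omega_{\cN}$ has
dimension at least $m+1$, so it lies in $V$. This contradicts $z \in Z$.
Thus $F$ consists of generic points of components of $Z$, and it is finite.

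Let $O \subset \Omega_{\cN}$ be an orbit of points of dimension $m$, and put
$A=O \cap V$. Then $A \neq \varnothing$ and
$$A \setminus s^{-1}A \subset O \cap F \qquad (s \in S).$$
If $O \cap F=\varnothing$, then $A$ is $G$-invariant and so $O \subset V$.
Only finitely many orbits $O$ meet $F$. For each of them $A$ is commensurated,
because $S$ is symmetric and generates $G$.
By property (L), one of the following holds.
\begin{itemize}
\item $O \setminus A$ is finite. We enlarge $V$ by affine neighborhoods of the
points of $O \setminus A$.
\item $A$ is finite, or $O$ is a line. Then $O$ is negligible, since
$O \cap U \subset A$. We add $O$ to $\cN$.
\end{itemize}
These finitely many changes enlarge $V$ and shrink $\Omega_{\cN}$, and the
resulting pair works for $m$. This proves Claim \ref{claim_qc}.

\begin{claim}\label{claim_point}
For every finite set $\cN$ of negligible orbits, $U \cap \Omega_{\cN}$ contains a
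closed point.
\end{claim}

By Lemma \ref{lem_one}, there is $f \in G$ such that $\langle f \rangle$ has
finitely many orbits on each line in $\cN$.
Let $B$ be the finite set consisting of one point from each of these
$\langle f \rangle$-orbits, together with the points of $O \cap U$ for those
$O \in \cN$ which are not lines. The generic point is not in $B$, so the open set
$$U_0=(U \cap f^{-1}U) \setminus \bigcup_{y \in B} \overline{\{y\}}$$
is non-empty. Theorem \ref{thm_hru} gives a closed point $x \in U_0$ with $f(x)=x$.

Suppose that $x \in \overline{\{y\}}$ with $y \in O \in \cN$. Then $y \in U$.
If $O$ is not a line, then $y \in B$, contrary to $x \in U_0$.
If $O$ is a line, then $f^n(y) \in B$ for some $n \in \Z$, and
$x=f^n(x) \in \overline{\{f^n(y)\}}$, again contrary to $x \in U_0$.
This proves Claim \ref{claim_point}.

Now take $\cN$ and $V$ from Claim \ref{claim_qc} with $m=0$, so that
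$\Omega_{\cN} \subset V$, and take $x$ from Claim \ref{claim_point}.
The orbit $Gx$ lies in $V$ and consists of closed points of one and the same degree
over $\F_q$. As $V$ is of finite type over $\F_q$, this orbit is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $U \subset X$ be non-empty and open.
The variety $X$, the subset $U$ and finitely many generators of $G$ are defined
over some $\F_q$, and we regard them over $\F_q$.
Apply Theorem \ref{thm_key} to the scheme $\widehat X$ of Lemma \ref{lem_glob}.
We get a closed point $x \in U$ whose stabilizer has finite index in $G$.
Each element $h$ of this stabilizer is biregular at $x$, because
$x \in X \cap h^{-1}X$.
Those acting trivially on the finite residue field of $x$ form a finite index
subgroup, which fixes every point of $U(\overline{\F}_p)$ over $x$.
\end{proof}

\section{Other ground fields}\label{sec_other}
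Let $k$, $X$, $G$ and $U$ be as in Theorem \ref{thm_orbit}, and put $d=\dim X$.
We may replace $X$ by a non-empty open subset of $U$. So we assume that $X=U$ is
affine and has an \'etale morphism $w: X \to \A^d$.
We must find a point of $X(k)$ lying in $\Reg(g)$ for all $g \in G$.

The passage from a fixed point on a special fiber to an invariant polydisc follows
\cite{BGT10}, \cite{Ame11} and \cite{CX18}.
Theorem \ref{thm_main} for the special fiber alone would not suffice, since a map
can be indeterminate at a point where its reduction is biregular.
We therefore globalize before reducing.

\begin{prop}\label{prop_disc}
There are a finitely generated field $K \subset k$ over which $X$ and $G$ are
defined, a local field $L$, an embedding $\overline K \subset C$ with
$K \subset L$, and an injective map $\iota$ from $D=(C^\circ)^d$ to $X(C)$ with
the following properties. Here $\overline K$ is the algebraic closure of $K$ in $k$.
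\begin{itemize}
\item[(1)] $\iota^{-1}(X(\overline K))$ is dense in $D$.
\item[(2)] For $0 \neq \phi \in K[X]$, the function $\phi \circ \iota$ is a
non-zero element of $L^\circ\langle z \rangle[1/\pi]$.
\item[(3)] For every $c \geq 1$ there is a finite index subgroup $H \subset G$ such
that each $h \in H$ is biregular at all points of $\iota(D)$ and
$$h \circ \iota=\iota \circ \tilde h \quad\text{for some}\quad
\tilde h \in z+\pi^c L^\circ\langle z \rangle^d.$$
\end{itemize}
\end{prop}

\begin{proof}
\begin{step}
We construct a model over a local field.

Let $S$ be a finite symmetric generating set of $G$. For $s \in S$ choose
$0 \neq a_s \in k[X]$ such that $s$ is an open immersion of $\{a_s \neq 0\}$ into $X$.
By spreading out, there is a finitely generated subring $R \subset k$ over which all
these data have models such that
\begin{itemize}
\item $w: \cX_R \to \A^d_R$ is \'etale, and $\cX_R$ is affine with geometrically
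integral fibers over $R$;
\item $a_s$ is non-zero on every fiber, and $s:\{a_s \neq 0\} \to \cX_R$ is an open
immersion.
\end{itemize}
In characteristic $p$ we arrange that $R$ contains an element transcendental
over $\F_p$. Let $K$ be the fraction field of $R$.

In characteristic zero, Noether normalization makes $R[1/n]$ finite over a
polynomial ring $\Z[1/n][t_1,\ldots,t_r]$ for some $n \geq 1$.
Choose a prime $p \nmid n$ and send the $t_i$ to algebraically independent elements
of $\Z_p$. In characteristic $p$, the ring $R$ is finite over
$\F_p[t_1,\ldots,t_r]$ with $r \geq 1$. Send the $t_i$ to algebraically independent
elements of $\F_p[[t]]$, with $t_1 \mapsto t$.
In both cases this extends to an embedding $R \subset L^\circ$ for a local field $L$,
and then to $\overline K \subset C$.
The field $\overline K$ is dense in $C$, since it contains $\overline{\Q}$ or
$\overline{\F_p(t)}$.
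Put $\cX=\cX_R \otimes_R L^\circ$. It is integral and $G$ acts on it birationally.
\end{step}

\begin{step}
We find a point of the special fiber with finite orbit.

Let $\widehat\cX$ be as in Lemma \ref{lem_glob} and let $Y$ be its special fiber.
Every $s \in S$ is biregular at the generic point of $\cX_\kappa$ and fixes it.
Hence the geometrically integral open subsets $g\cX_\kappa$, which cover $Y$, all
have the same generic point. So $Y$ is geometrically integral.
By Theorem \ref{thm_key}, some closed point $x_0 \in \cX_\kappa$ has a finite orbit in
$\widehat\cX$. We make an unramified extension of $L$ and replace $x_0$ by a point
above it, so that $x_0$ is $\kappa$-rational.
Its stabilizer $G_0$ still has finite index in $G$.
The elements of $G_0$ are biregular at $x_0$ as transformations of $\cX$, and so
they act on $\mathcal O_{\cX,x_0}$.
\end{step}

\begin{step}
We construct $\iota$.

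Lift $w(x_0)$ to $b \in (L^\circ)^d$ and put $u=w-b$. As $w$ is \'etale,
$\widehat{\mathcal O}_{\cX,x_0}=L^\circ[[u]]$, with maximal ideal
$\mathfrak n=(\pi,u)$.
The substitution $u=\pi z$ embeds this ring in $L^\circ\langle z \rangle$ and maps
$\mathfrak n$ into $\pi L^\circ\langle z \rangle$.
For $a \in D$, evaluation at $z=a$ gives a homomorphism $\mathcal O_{\cX,x_0} \to C$,
hence a point $\iota(a) \in X(C)$. Then (2) holds.
We have $w(\iota(a))=b+\pi a$, so $\iota$ is injective.
If $b+\pi a \in \overline K^d$, then $\iota(a) \in X(\overline K)$, because $w$ is
quasi-finite and defined over $K$. This gives (1).

Let $H$ be the kernel of the action of $G_0$ on the finite ring
$L^\circ[[u]]/\mathfrak n^{c+1}$.
An element $h \in H$ is biregular at $x_0$, hence at each $\iota(a)$.
Since $h^*u \equiv u \bmod \mathfrak n^{c+1}$, the series
$\tilde h(z)=\pi^{-1}(h^*u)(\pi z)$ satisfies (3). \qedhere
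\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_orbit}]
Take any $c \geq 1$ and let $H$ be as in Proposition \ref{prop_disc}.
Write $G=g_1H \cup \cdots \cup g_lH$, and choose $0 \neq \phi \in K[X]$ such that
all the $g_i$ are biregular on $\{\phi \neq 0\}$.
By (2), $\phi \circ \iota=\pi^m \Phi$ with $m \in \Z$ and
$\Phi \in L^\circ\langle z \rangle$, where the polynomial
$\overline\Phi \in \kappa[z]$ is non-zero. The set
$$D_\phi=\{a \in D \mid \overline\Phi(\overline a) \neq 0\}$$
is open, and it is non-empty because the residue field of $C$ is infinite.
It is stable under every $\tilde h$, since $\tilde h(a)$ and $a$ have the same
reduction. So for $a \in D_\phi$ and $h \in H$ we have $\phi(h(\iota(a))) \neq 0$,
and every $g_ih$ is biregular at $\iota(a)$.
By (1), we can choose $a \in D_\phi$ with $\iota(a) \in X(\overline K) \subset X(k)$.
\end{proof}

\section{Polycyclic groups}\label{sec_poly}
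To obtain a trivial stabilizer we must avoid infinitely many fixed loci.
We show that their leading terms on the polydisc form a finite set.
The filtration below is the usual one from the theory of $p$-adic analytic groups.

\begin{proof}[Proof of Theorem \ref{thm_free}]
By Theorem \ref{thm_seg}, the non-trivial elements of finite order in $G$ fall into
finitely many conjugacy classes, with representatives $\gamma_1,\ldots,\gamma_m$.
Shrink $U$ so that no $\gamma_j$ has a fixed point in $U$, and then reduce to $X=U$
as in Section \ref{sec_other}.

Apply Proposition \ref{prop_disc}. Now $L$ is a finite extension of $\Q_p$.
Write $p=\varepsilon\pi^e$ with $\varepsilon$ a unit, and take $H$ for $c=e+1$.
Since $\iota$ is injective, $\widetilde{hh'}=\tilde h \circ \tilde h'$.
If $\tilde h=z$, then $h$ fixes $\iota(D)$ pointwise, so $h=1$ by
Proposition \ref{prop_disc} (2). For $n \geq c$, consider the subgroup
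$$H_n=\{h \in H \mid \tilde h \equiv z \bmod \pi^n\}$$
and the map
$$\sigma_n: H_n \to \kappa[z]^d, \qquad
\sigma_n(h)=\pi^{-n}(\tilde h-z) \bmod \pi.$$
Put $E_n=\sigma_n(H_n)$.

\begin{claim}
The set $E=\bigcup_{n \geq c}E_n$ is finite.
\end{claim}

If $\tilde h=z+\pi^nP$ and $\tilde h'=z+\pi^nP'$, then
\begin{equation}\label{eq_add}
\tilde h \circ \tilde h' \equiv z+\pi^n(P+P') \pmod{\pi^{2n}}.
\end{equation}
Hence $\sigma_n$ is a homomorphism with kernel $H_{n+1}$.
The group $G$ has a subnormal series with cyclic or finite factors, so there is $r$
such that every subgroup of $G$ is generated by $r$ elements.
As $E_n$ is an $\F_p$-vector space, we get $|E_n| \leq p^r$.

By \eqref{eq_add}, the $p$-th iterate of $\tilde h$ is congruent to
$z+\varepsilon\pi^{n+e}P$ modulo $\pi^{2n}$. Since $2n>n+e$, this gives
$$h^p \in H_{n+e}, \qquad \sigma_{n+e}(h^p)=\overline\varepsilon\,\sigma_n(h).$$
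Thus $\overline\varepsilon E_n \subset E_{n+e}$.
The cardinalities are bounded, so equality holds for all large $n$.
As $\overline\varepsilon \in \kappa^\times$ has finite order, the claim follows.

Let $D_\phi$ be as in the proof of Theorem \ref{thm_orbit}. By the claim, the set
$$\{a \in D_\phi \mid \sigma(\overline a) \neq 0
\text{ for all } \sigma \in E \setminus \{0\}\}$$
is non-empty and open. Choose $a$ in it with $x=\iota(a) \in X(\overline K)$.
Every element of $G$ is biregular at $x$.
For $1 \neq h \in H$, let $n$ be the largest integer with $h \in H_n$.
Then $\pi^{-n}(\tilde h(a)-a)$ reduces to $\sigma_n(h)(\overline a) \neq 0$,
so $h(x) \neq x$.

The stabilizer of $x$ therefore meets $H$ trivially, and so it is finite.
If it were non-trivial, it would contain some $g^{-1}\gamma_jg$ with $g \in G$.
Then $\gamma_j$ would fix $g(x) \in U$, contrary to the choice of $U$.
\end{proof}

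\appendix
\section{On a theorem of Houghton}\label{sec_app}
Houghton \cite{Hou82} determined the numbers of ends of transitive actions of
virtually polycyclic groups, and property (L) for these groups is essentially his
result. We give a direct proof of the more general statement used in the introduction.

\begin{prop}\label{prop_ext}
Let $N$ be a normal subgroup of $G$. If $N$ and $G/N$ have property {\rm (L)},
then so does $G$.
\end{prop}

\begin{proof}
The group $G$ is finitely generated. Let $O$ be a transitive $G$-set and
$A \subset O$ a commensurated subset which is neither finite nor cofinite.
The $N$-orbits in $O$ are permuted transitively by $G$.
Call one \emph{mixed} if it meets both $A$ and $O \setminus A$.
A mixed orbit meets $A \setminus s^{-1}A$ for some $s$ in a fixed finite symmetric
generating set of $N$. So there are only finitely many mixed orbits.

\vspace{0.1in}

\underline{Case 1}: the $N$-orbits are finite.

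\noindent After a finite modification, $A$ is $N$-invariant.
Its image in the $G/N$-set $N \backslash O$ is commensurated and neither finite nor
cofinite. Thus $N \backslash O$ is a line.
Pull the corresponding finite index subgroup and homomorphism back to $G$.
Since $O \to N \backslash O$ has finite fibers, they show that $O$ is a line.

\vspace{0.1in}

\underline{Case 2}: the $N$-orbits are infinite.

\noindent Suppose that $P \cap A$ is finite for one $N$-orbit $P$.
Then $gP \cap A=g(P \cap g^{-1}A)$ is finite for every $g \in G$.
So $A$ lies in the finitely many mixed orbits and is finite, a contradiction.
In the same way $P \setminus A$ is never finite.
Hence every $N$-orbit is a line for $N$ and is mixed. In particular there are
finitely many $N$-orbits.

Fix $y \in O$ with stabilizer $\Gamma \subset G$. Then $N\Gamma$ has finite index in $G$.
Take a finite index subgroup $N_0 \subset N$ and a surjection $\chi:N_0 \to \Z$
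such that $My$ is finite, where $M=\Ker\chi$.
As $N$ is finitely generated, we may shrink $N_0$ and rescale $\chi$ so that $N_0$ is
characteristic in $N$, hence normal in $G$.

The subgroup $M \cap \Gamma$ has finite index in $M$.
If $\chi(N_0 \cap \Gamma) \neq 0$, then $N_0 \cap \Gamma$ would have finite index in
$N_0$, and $Ny$ would be finite. So $N_0 \cap \Gamma \subset M$.
It follows that $M$ consists exactly of the elements of $N_0$ with a positive power
in $\Gamma$. Therefore $\Gamma$ normalizes $M$, and a subgroup
$\Gamma_0 \subset \Gamma$ of index at most two acts trivially on $N_0/M \cong \Z$.

The subgroup $G_0=N_0\Gamma_0$ has finite index in $G$, and
$$\chi'(n\gamma)=\chi(n) \qquad (n \in N_0,\ \gamma \in \Gamma_0)$$
is a well-defined surjective homomorphism $G_0 \to \Z$.
The set $(\Ker\chi')y=M\Gamma_0y=My$ is finite. So $O$ is a line.
\end{proof}

\begin{thebibliography}{BGT10}

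\bibitem[Ame11]{Ame11}
E.~Amerik, \emph{Existence of non-preperiodic algebraic points for a rational
self-map of infinite order}, Math. Res. Lett. \textbf{18} (2011).

\bibitem[BGT10]{BGT10}
J.~P.~Bell, D.~Ghioca and T.~J.~Tucker, \emph{The dynamical Mordell--Lang problem
for \'etale maps}, Amer. J. Math. \textbf{132} (2010).

\bibitem[CC19]{CC19}
S.~Cantat and Y.~de Cornulier, \emph{Commensurating actions of birational groups
and groups of pseudo-automorphisms}, J. \'Ec. polytech. Math. \textbf{6} (2019).

\bibitem[CX18]{CX18}
S.~Cantat and J.~Xie, \emph{Algebraic actions of discrete groups: the $p$-adic
method}, Acta Math. \textbf{220} (2018).

\bibitem[Cor20]{Cor20}
Y.~Cornulier, \emph{Regularization of birational actions of FW groups},
Confluentes Math. \textbf{12} (2020).

\bibitem[Hou82]{Hou82}
C.~H.~Houghton, \emph{End invariants of polycyclic by finite group actions},
J. Pure Appl. Algebra \textbf{25} (1982).

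\bibitem[Hru04]{Hru04}
E.~Hrushovski, \emph{The elementary theory of the Frobenius automorphisms},
arXiv:math/0406514.

\bibitem[LU21]{LU21}
A.~Lonjou and C.~Urech, \emph{Actions of Cremona groups on CAT(0) cube complexes},
Duke Math. J. \textbf{170} (2021).

\bibitem[Seg83]{Seg83}
D.~Segal, \emph{Polycyclic groups}, Cambridge Tracts in Mathematics \textbf{82},
Cambridge University Press, 1983.

\bibitem[Var18]{Var18}
Y.~Varshavsky, \emph{Intersection of a correspondence with a graph of Frobenius},
J. Algebraic Geom. \textbf{27} (2018).

\bibitem[Xie25]{Xie25}
J.~Xie, \emph{The existence of Zariski dense orbits for endomorphisms of projective
surfaces} (with an appendix in collaboration with T.~Tucker),
J. Amer. Math. Soc. \textbf{38} (2025). Section numbers refer to arXiv:1905.07021.

\end{thebibliography}

\end{document}
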